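# A short proof of the Danchin–Zhang theorem on inhomogeneous Navier–Stokes flows in the half-space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Danchin and Zhang proved global existence and uniqueness for the inhomogeneous Navier–Stokes equations in the half-space, with merely bounded density and possibly large vertical velocity. We give a short proof of their theorem. The Stokes pressure is estimated as a commutator, and turns out to be controlled by the horizontal data alone. Existence then follows from one fixed point argument, applied directly to the rough data. Uniqueness is proved in a single Sobolev algebra. No result on the Stokes or Navier–Stokes equations is assumed.

## 1. The theorem

Let $d\ge2$ and $\Omega=\mathbb R^{d-1}\times(0,\infty)$, and write $x=(x_h,x_d)$, $u=(u^h,u^d)$. With $a=1/\rho-1$, the system is
$$
\begin{gathered}
\partial_ta+u\cdot\nabla a=0,\qquad \partial_tu+u\cdot\nabla u=(1+a)(\mu\Delta u-\nabla\Pi),\\
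\operatorname{div}u=0,\qquad u|_{\partial\Omega}=0,\qquad (a,u)|_{t=0}=(a_0,u_0).
\end{gathered}\tag{1}
$$
The transport equation is understood weakly, with $a$ bounded and test functions in $C_c^\infty([0,\infty)\times\overline\Omega)$. The other equations hold almost everywhere or in the sense of traces.

Fix $1<r<\infty$ and put
$$
p=\frac{dr}{3r-2},\qquad m=\frac{dr}{2r-1},\qquad n=\frac{dr}{r-1},\qquad s=2-\frac2r=\frac dp-1 .
$$
As the definitions in [DZ] require, we assume $p>1$. Throughout, $p\le k\le n$ and $1/\alpha(k)=1/k-1/n$, so that $\alpha(p)=m$. We write $\|\cdot\|_k$ for the $L^k$ norm and $L^r_TL^k=L^r(0,T;L^k(\Omega))$, omitting $T$ when $T=\infty$.

Let $z^o$ be the extension of $z$ that is odd in $x_d$, and set
$$
|z|_k=\|z^o\|_{\dot B^s_{k,r}(\mathbb R^d)}=\big\|2^{js}\|\dot\Delta_jz^o\|_k\big\|_{\ell^r(\mathbb Z)} .
$$
Let $\mathcal D_k=W^{2,k}(\Omega)\cap W^{1,k}_0(\Omega)$. Let $\mathcal B_k$ be the completion, for $|\cdot|_k$, of the divergence-free fields in $\mathcal D_k$. Bernstein's inequality gives $\mathcal B_p\hookrightarrow L^p+L^n$.

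Let $X^k$ be the space of pairs $(u,\nabla\Pi)$ with $u\in C_b([0,\infty);\mathcal B_k)$ and $\partial_tu,\nabla^2u,\nabla\Pi\in L^rL^k$. Finally, put
$$
\|z\|_{\mathfrak X^k_T}=\mu^{1-\frac1r}\sup_{t<T}|z(t)|_k+\|(\partial_tz,\mu\nabla^2z)\|_{L^r_TL^k}+\mu^{1-\frac1{2r}}\|\nabla z\|_{L^{2r}_TL^{\alpha(k)}} .
$$

**Theorem.** *There are $c_0,c_1,C>0$, depending only on $r$ and $d$, with the following property. Let $p\le\tilde p\le n$, $a_0\in L^\infty(\Omega)$ and $u_0\in\mathcal B_p\cap\mathcal B_{\tilde p}$. Put $\mathcal E_0=\exp(c_1\mu^{-2r}|u_0^d|_p^{2r})$ and assume*
$$
\eta_0:=\big(\mu\|a_0\|_\infty+|u_0^h|_p\big)\,\mathcal E_0\le c_0\mu .
$$
*Then (1) has a global solution with $(u,\nabla\Pi)\in X^p\cap X^{\tilde p}$ and $\|a(t)\|_\infty=\|a_0\|_\infty$ for all $t$. It satisfies*
$$
\|u^h\|_{\mathfrak X^p}+\|\nabla\Pi\|_{L^rL^p}\le C\mu^{1-\frac1r}\eta_0,\tag{2}
$$
$$
\|u\|_{\mathfrak X^p}+\|\nabla\Pi\|_{L^rL^p}\le C\mu^{1-\frac1r}|u_0|_p,\tag{3}
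$$
$$
\|u\|_{\mathfrak X^{\tilde p}}+\|\nabla\Pi\|_{L^rL^{\tilde p}}\le C\mu^{1-\frac1r}|u_0|_{\tilde p}\,\mathcal E_0.\tag{4}
$$
*If $\tilde p>d$, the solution is unique in this class, and*
$$
\mu^{1/q}\|\nabla u\|_{L^qL^\infty}\le C|u_0|_{\tilde p}\,\mathcal E_0,\qquad \frac2q=\frac d{\tilde p}+\frac2r-1.\tag{5}
$$

This is Theorem 1.1 of [DZ], with one addition: the pressure term in (2).

The proof occupies Sections 2–5. Two appendices deal with fine points of the statement.

- In [DZ] the Besov norm on $\Omega$ is defined by restriction, and the boundedness of odd extension is used. Appendix A proves that the restriction norm is equivalent to $|\cdot|_k$ when $sk\ne1$. It also shows that the estimates are false for the restriction norm when $sk=1$, so there the norm must be read as $|\cdot|_k$.
- As in [DZ], (5) follows from (4) by an interpolation inequality whose constant degenerates as $\tilde p\downarrow d$. Appendix B shows that the constant in (5) can nevertheless be taken independent of $\tilde p$, as stated.

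### Previous work

Danchin and Mucha treated the half-space for densities with some regularity [DM1]. They later used Lagrangian coordinates to obtain uniqueness for discontinuous densities [DM2, DM3]. For this system, the anisotropic smallness condition is due to Paicu and Zhang [PZ]. Huang, Paicu and Zhang [HPZ] proved the whole-space version of the theorem.

Later work weakens the assumptions on the data in other settings, for example in $\mathbb R^2$ and $\mathbb R^3$ [DW, HSWZ] and in bounded planar domains [W]. These results do not contain the theorem above. To my knowledge, the proof in [DZ] is the only one available.

### What is new

1. **Linear theory.** The proof in [DZ] derives explicit formulas for the velocity and pressure and estimates them case by case. A further formula separates the horizontal components. We use Ukai's operators [U] only in a time-independent lemma. One commutator estimate then bounds the pressure by the horizontal data, and the anisotropic velocity bound is the scalar heat estimate.
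2. **Existence.** The proof in [DZ] solves an auxiliary Stokes system with convection, runs an iteration for Lipschitz densities, proves that it converges, and then regularizes the data and passes to the limit. We replace these steps by one application of the Schauder–Tychonoff theorem to the forcing term. A Neumann series gives (4).
3. **Uniqueness.** We use the Lagrangian method of [DM2, DM3], as [DZ] does, but measure the difference of two solutions at the exponent $\tilde p>d$. Since $W^{1,\tilde p}$ is an algebra, no mixed-exponent product estimates are needed.

The use of exponential weights in time, and of $\partial_du^d=-\operatorname{div}_hu^h$ in the nonlinearity, is taken from [PZ, HPZ, DZ]. The isotropic Stokes estimate (13) is classical [GS], and is reproved here.

## 2. Standard tools

Replacing $(a,u,\Pi)(t)$ by $(a,u/\mu,\Pi/\mu^2)(t/\mu)$, we assume $\mu=1$. Unless stated otherwise, constants depend only on $r$ and $d$. In particular they are uniform in $k\in[p,n]$. Let $\mathcal D$ be the linear span of the spaces $\mathcal D_k$.

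**Inequalities.** For $y,z\in\mathcal D$, the Hölder and Sobolev inequalities give
$$
\|y\,\nabla z\|_k\le\|y\|_n\|\nabla z\|_{\alpha(k)}\lesssim\|\nabla y\|_m\|\nabla z\|_{\alpha(k)} .\tag{6}
$$
For $\beta\ge k$, Bernstein's inequality gives
$$
\|\dot\Delta_j\nabla z^o\|_\beta\lesssim2^{j(1+d/k-d/\beta)}\min\big(2^{-js}|z|_k,\ 4^{-j}\|\nabla^2z\|_k\big).
$$
Summing over $j$, we obtain
$$
\|\nabla z\|_{\alpha(k)}\lesssim|z|_k^{1/2}\|\nabla^2z\|_k^{1/2}.\tag{7}
$$
If $k>d$, put $2/q=d/k+2/r-1$ and $\gamma=\frac12(1-d/k)$. The same argument gives
$$
\|\nabla z\|_\infty\le C_k|z|_k^{1-r/q}\|\nabla^2z\|_k^{r/q},\qquad
\|\nabla z\|_\infty\le C_k\|z\|_k^{\gamma}\|\nabla^2z\|_k^{1-\gamma}.\tag{8}
$$

**The heat equation.** We use maximal $L^rL^k$ regularity for the heat equation on $\mathbb R^d$ [LR, Ch. 7], with its usual trace estimate. We also use $\|e^{t\Delta}G\|_{L^rL^k}\simeq\|G\|_{\dot B^{s-2}_{k,r}}$ on $\mathbb R^d$ [BCD, Thm. 2.34]. By odd reflection and (7), these give the following.

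Let $z_0\in L^p+L^n$ with $|z_0|_k<\infty$, and let $F\in L^rL^k$. The problem $\partial_tz-\Delta z=F$, $z(0)=z_0$ has a unique solution $z\in C([0,\infty);L^p+L^n)$ with $\nabla^2z\in L^rL^k$ and $z(t)\in\mathcal D$ for almost every $t$. It is continuous for $|\cdot|_k$, and
$$
\|z\|_{\mathfrak X^k_T}\lesssim|z_0|_k+\|F\|_{L^r_TL^k},\qquad
\|\nabla\partial_dz\|_{L^rL^k}\lesssim\|\partial_d(z_0^o)\|_{\dot B^{s-1}_{k,r}}+\|F\|_{L^rL^k}.\tag{9}
$$

**The transport equation** [DL, §II]. Let $u$ be divergence free on $\mathbb R^d$ and belong to $L^1(0,T;W^{1,1}_{\rm loc})\cap L^1(0,T;L^1+L^\infty)$ for all finite $T$. For $a_0\in L^\infty$, the transport equation has a unique bounded weak solution $a$. It belongs to $C([0,\infty);L^1_{\rm loc})$, and $a^2$ is the solution with datum $a_0^2$. Moreover $\|a(t)\|_\infty\le\|a_0\|_\infty$, with equality by time reversal.

We apply this on $\Omega$ by extending $u$ and $a$ by zero.

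## 3. The Stokes system

Extend functions on $\Omega$ by zero, and consider the Fourier multipliers
$$
\Lambda=|\xi_h|,\qquad S=\frac{i\xi_h}{|\xi_h|},\qquad U=\frac{|\xi_h|}{|\xi_h|+i\xi_d}=\frac{|\xi_h|^2-i\xi_d|\xi_h|}{|\xi|^2}.
$$
They satisfy $S\cdot S=-I$, $\Lambda S=\nabla_h$ and $\Lambda=-S\cdot\nabla_h$.

The operators $S$ and $U$ are polynomials in the Riesz transforms of $\mathbb R^{d-1}$ and $\mathbb R^d$. Hence they are bounded on every $L^l$, $1<l<\infty$. The operator $S$ acts only in $x_h$, so it commutes with derivatives in $\Omega$ and with odd extension. The operator $U$ preserves support in $\overline\Omega$, since for each $\xi_h$ it is convolution in $x_d$ with $|\xi_h|e^{-|\xi_h|x_d}\mathbf 1_{x_d>0}$.

Following Ukai, for $u$ with values in $\mathbb R^d$ and $W$ with values in $\mathbb R^{d-1}$, put
$$
Vu=u^h+Su^d,\qquad JW=\big(W+SU(S\cdot W),\ -U(S\cdot W)\big).
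$$
The symbols show that $VJ=I$ and $\operatorname{div}J=0$.

**Lemma 1.**

(a) *$J$ maps $\mathcal D_k$ into $\mathcal D_k$. For $W\in\mathcal D$,*
$$
\|\nabla^2JW\|_k\lesssim\|\nabla^2W\|_k,\qquad\|\Delta JW-J\Delta W\|_k\lesssim\|\nabla\partial_dW\|_k .
$$

(b) *If $u\in W^{1,k}_0$ is divergence free, then $JVu=u$. For every $u\in\mathcal D_k$,*
$$
\|\nabla^2(u-JVu)\|_k\lesssim\|\nabla\operatorname{div}u\|_k .
$$

(c) *A divergence-free field $\theta\in L^k(\Omega)$ is a gradient if and only if $V\theta=0$.*

*Proof.* For $\phi\in W^{1,l}(\Omega)$ we have, on $\mathbb R^d$,
$$
\nabla_hU\phi=U\nabla_h\phi,\qquad\partial_dU\phi=(I-U)\Lambda\phi .\tag{10}
$$
Only horizontal derivatives of $\phi$ occur, so no boundary condition is needed. Thus $U\phi\in W^{1,l}_0(\Omega)$ and $\|\nabla U\phi\|_k\lesssim\|\nabla\phi\|_k$. Consequently $\|\nabla J\psi\|_k\lesssim\|\nabla\psi\|_k$ on $\Omega$.

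(a) Since $W$ has zero trace, extension by zero commutes with its first derivatives. So $JW$ has zero trace and $\partial_iJW=J\partial_iW$. Taking $\psi=\partial_iW$ gives $\|\nabla\partial_iJW\|_k\lesssim\|\nabla\partial_iW\|_k$. Both estimates follow, because $J$ commutes with the horizontal Laplacian.

(b) Let $g=\operatorname{div}u$. We have $u-JVu=(-Sz,z)$, where $z=(I-U)u^d+U(S\cdot u^h)$. Since $u$ has zero trace, the symbols give $\nabla z=(SUg,(I-U)g)$. If $g=0$, then $z=0$. In general, (10) gives $\|\nabla^2z\|_k\lesssim\|\nabla g\|_k$.

(c) We compute in $W^{-1,k}(\Omega)$. Suppose $\theta^h=-S\theta^d$. Then $\partial_i\theta^j=\partial_j\theta^i$ for $i,j<d$. Also $\partial_d\theta^d=-\operatorname{div}_h\theta^h=-\Lambda\theta^d$, whence $\partial_d\theta^h=\nabla_h\theta^d$. So $\theta$ is curl free.

Conversely, let $\theta$ be curl free and put $\eta=V\theta$. Then
$$
\partial_d\eta=\nabla_h\theta^d-S\operatorname{div}_h\theta^h=\Lambda\eta .
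$$
Test this against $U\phi\in W^{1,k'}_0$, where $\phi\in W^{1,k'}(\Omega)$. We get $0=\int\eta\,(\Lambda+\partial_d)U\phi=\int\eta\,\Lambda\phi$. Taking $\phi=S_j\psi$ shows that $\nabla_h\eta=0$. Since $\eta\in L^k$, it vanishes. ∎

Let $\mathbb Pf=(f-\nabla\Delta^{-1}\operatorname{div}f)|_\Omega$, computed on $\mathbb R^d$ after extension by zero. This operator is bounded on $L^k$. In $\Omega$, the field $\mathbb Pf$ is divergence free and $f-\mathbb Pf$ is a gradient.

To solve
$$
\partial_tu-\Delta u+\nabla\Pi=f,\qquad\operatorname{div}u=0,\qquad u|_{\partial\Omega}=0,\qquad u(0)=u_0,\tag{11}
$$
we set
$$
u=JW,\qquad\text{where}\quad\partial_tW-\Delta W=V\mathbb Pf,\quad W|_{\partial\Omega}=0,\quad W(0)=Vu_0.\tag{12}
$$
This definition is linear in $(u_0,f)$ and does not depend on $k$.

**Proposition 2.** *Let $u_0\in\mathcal B_p\cap\mathcal B_k$ and $f\in L^rL^k$. Then (12) gives a solution $(u,\nabla\Pi)\in X^k$ of (11), and for $0<T\le\infty$,*
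$$
\|u\|_{\mathfrak X^k_T}+\|\nabla\Pi\|_{L^r_TL^k}\lesssim|u_0|_k+\|f\|_{L^r_TL^k}.\tag{13}
$$
*For $k=p$ we also have*
$$
\|u^h\|_{\mathfrak X^p}+\|\nabla\Pi\|_{L^rL^p}\lesssim|u_0^h|_p+\|f\|_{L^rL^p}.\tag{14}
$$

*Proof.* The field $u$ is divergence free and has zero trace. By Lemma 1(b) and density, $u(0)=JVu_0=u_0$. The field $\theta=\mathbb Pf-\partial_tu+\Delta u\in L^rL^k$ is divergence free, and $V\theta=0$ by (12). By Lemma 1(c) it is a gradient. Hence so is
$$
\nabla\Pi:=f-\partial_tu+\Delta u=f-JV\mathbb Pf+(\Delta J-J\Delta)W .
$$
Lemma 1(a) and (9) give
$$
\|\nabla\Pi\|_{L^rL^k}\lesssim\|f\|_{L^rL^k}+\|\partial_d(u_0^o)\|_{\dot B^{s-1}_{k,r}}.\tag{15}
$$
Each component of $u$ solves the Dirichlet heat equation whose source is the corresponding component of $f-\nabla\Pi$. So (9) gives continuity for $|\cdot|_k$, and (13) for $T=\infty$. For finite $T$, replace $f$ by $f\mathbf 1_{t<T}$.

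This argument also applies to divergence-free data in $\mathcal D_k$, and to their differences with $u_0$. For data in $\mathcal D_k$ the solution lies in $\mathcal D_k$ at almost every time. Approximating $u_0$ by such data shows that $u(t)\in\mathcal B_k$ for all $t$.

By (15) and the heat equation for $u^h$, estimate (14) follows from
$$
\|\partial_d(u_0^o)\|_{\dot B^{s-1}_{p,r}}\lesssim|u_0^h|_p .\tag{16}
$$
This is clear for the horizontal components. For the last one, assume by density that $u_0\in\mathcal D_p$, and put $Z=(u_0^h)^o$. Incompressibility gives
$$
\partial_d\big((u_0^d)^o\big)=-\sum_jH_j,\qquad H_j(x)=(\operatorname{div}_h\dot\Delta_jZ)(x_h,|x_d|).
$$
The function $H_j$ is the horizontal divergence of a field with $L^p$ norm $\lesssim\|\dot\Delta_jZ\|_p$. Also $\|\nabla H_j\|_p\lesssim4^j\|\dot\Delta_jZ\|_p$, since even reflection preserves $W^{1,p}$. Therefore
$$
2^{l(s-1)}\|\dot\Delta_lH_j\|_p\lesssim\min\big(2^{(l-j)s},\,2^{(j-l)(2-s)}\big)\,2^{js}\|\dot\Delta_jZ\|_p .
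$$
As $0<s<2$, Young's inequality for sequences proves (16). ∎

For uniqueness we need an a priori estimate with nonzero divergence. For $T<\infty$, put $\mathbb E_T=W^{1,r}(0,T;L^k)\cap L^r(0,T;\mathcal D_k)$.

**Proposition 3.** *Let $z\in\mathbb E_T$ with $z(0)=0$, let $\nabla Q\in L^r_TL^k$, and put $F=\partial_tz-\Delta z+\nabla Q$. Suppose that $\operatorname{div}z=\operatorname{div}R$, where $R\in W^{1,r}(0,T;L^k)\cap L^r(0,T;W^{1,k}_0)$. Then, uniformly in $T$,*
$$
\|(\partial_tz,\nabla^2z,\nabla Q)\|_{L^r_TL^k}\lesssim\|(F,\partial_tR,\nabla\operatorname{div}z)\|_{L^r_TL^k}.
$$

*Proof.* Put $H=F-\partial_tR+\nabla\operatorname{div}z$. Then $\nabla Q-(I-\mathbb P)H$ is a divergence-free gradient. By Lemma 1(c),
$$
(\partial_t-\Delta)Vz=V\big(F-(I-\mathbb P)H\big).
$$
So (9) and Lemma 1(a) bound $\partial_tJVz$ and $\nabla^2JVz$.

By Lemma 1(b), $z-JVz=R-JVR$. The time derivative of this remainder is therefore controlled by $\partial_tR$. Its second derivatives are controlled by $\nabla\operatorname{div}z$, again by Lemma 1(b). Finally, the equation bounds $\nabla Q$. ∎

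## 4. Existence

Write $\varepsilon=\|a_0\|_\infty+|u_0^h|_p$, $M_k=|u_0|_k$, $M=M_p$ and $Y=L^rL^p$. Let $(w,\nabla\pi)$ be the Stokes solution (12) with datum $u_0$ and no force. Let $(v_g,\nabla P_g)$ be the one with datum $0$ and force $g$.

Given $f\in Y$, put $u=w+v_f$ and $\Pi=\pi+P_f$. Since $u\in L^{2r}L^n$ and $\nabla u\in L^{2r}L^m$, the transport equation with velocity $u$ and datum $a_0$ has a unique bounded solution $a$. It satisfies $\|a(t)\|_\infty=\|a_0\|_\infty$. Define
$$
\Phi(f)=a(\Delta u-\nabla\Pi)-u\cdot\nabla u .
$$
If $\Phi(f)=f$, then $(a,u,\nabla\Pi)$ solves (1).

We split $\Phi(f)=G_f+\Gamma_ff$, where
$$
G_f=a\,\partial_tw-u\cdot\nabla w,\qquad\Gamma_fg=a(\Delta v_g-\nabla P_g)-u\cdot\nabla v_g .
$$
For fixed $f$, the operator $\Gamma_f$ is linear.

### Step 1. An invariant ball

For $\lambda>0$, put
$$
\omega(t)=\|\nabla w(t)\|_m^{2r},\qquad E(t)=\exp\Big(\lambda\int_0^t\omega\Big),\qquad[g]_k=\sup_{T>0}\frac{\|g\|_{L^r_TL^k}}{E(T)} .
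$$
By (13), $E(\infty)\le\exp(C\lambda M^{2r})$. Clearly $[g]_k\le\|g\|_{L^rL^k}\le E(\infty)[g]_k$.

By (7), the Cauchy–Schwarz inequality and (13),
$$
\begin{aligned}
\int_0^T\|\nabla w\|_m^r\|\nabla v_g\|_{\alpha(k)}^r\,dt
&\lesssim\Big(\int_0^T\omega\,|v_g|_k^r\,dt\Big)^{1/2}\|\nabla^2v_g\|_{L^r_TL^k}^{r/2}\\
&\lesssim\Big(\int_0^T\omega E^r\,dt\Big)^{1/2}E(T)^{r/2}[g]_k^r
\le\lambda^{-1/2}E(T)^r[g]_k^r .
\end{aligned}
$$
With (6), this gives
$$
[w\cdot\nabla v_g]_k\lesssim\lambda^{-1/(2r)}[g]_k,\qquad[v_f\cdot\nabla w]_p\lesssim\lambda^{-1/(2r)}[f]_p .
$$
Next, every term of
$$
w\cdot\nabla w=w^h\cdot\nabla_hw+w^d\,(\partial_dw^h,\,-\operatorname{div}_hw^h)
$$
contains $w^h$. So (6), (13) and (14) give $\|w\cdot\nabla w\|_Y\lesssim\varepsilon M$.

The other terms are bounded directly by (6) and (13). We obtain, with $C_0$ independent of $\lambda$,
$$
\begin{aligned}
{}[\Gamma_fg]_k&\le C_0\big(\varepsilon+\lambda^{-1/(2r)}+\|f\|_Y\big)[g]_k,\\
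[G_f]_p&\le C_0\big(\varepsilon M+\lambda^{-1/(2r)}[f]_p\big),\\
[G_f]_{\tilde p}&\le C_0\big(\varepsilon+M+\|f\|_Y\big)M_{\tilde p}.
\end{aligned}\tag{17}
$$
Fix $\lambda$ by $C_0\lambda^{-1/(2r)}=1/8$, and let
$$
K=\{f\in Y:\ [f]_p\le2C_0\varepsilon M\}.
$$
Take $c_0\le1$, so that $M\le1+|u_0^d|_p$. We can then choose $c_1=c_1(r,d)$ so that
$$
(1+M)E(\infty)\lesssim\mathcal E_0 .\tag{18}
$$
Every $f\in K$ therefore satisfies
$$
\|f\|_Y\le2C_0\varepsilon ME(\infty)\lesssim\eta_0\min(1,M).\tag{19}
$$
If $c_0$ is small enough, (17) now yields
$$
[\Gamma_fg]_k\le\tfrac14[g]_k\qquad(f\in K,\ p\le k\le n).\tag{20}
$$
Hence $[\Phi(f)]_p\le C_0\varepsilon M+\frac38[f]_p$ on $K$, and $\Phi(K)\subset K$.

### Step 2. A fixed point

The set $K$ is closed, bounded and convex in the separable reflexive space $Y$. So it is compact and metrizable for the weak topology. The Schauder–Tychonoff theorem says that a continuous self-map of a nonempty compact convex subset of a Hausdorff locally convex space has a fixed point. It thus suffices to show that $f_j\rightharpoonup f$ in $K$ implies $\Phi(f_j)\to\Phi(f)$ in distributions.

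Let $(a_j,u_j,\nabla\Pi_j)$ correspond to $f_j$. By linearity and (13), $\Delta u_j-\nabla\Pi_j\rightharpoonup\Delta u-\nabla\Pi$ in $Y$.

On each bounded box in $(0,\infty)\times\Omega$, the fields $v_{f_j}$ are bounded in $W^{1,1}$, jointly in time and space. Rellich's theorem gives $u_j\to u$ in $L^1$ of the box. The convergence holds in $L^2$ as well, because $u_j$ is bounded in $L^{2r}L^n$ and $\min(2r,n)>2$. Hence $u_j\cdot\nabla u_j=\operatorname{div}(u_j\otimes u_j)$ converges to $u\cdot\nabla u$ in distributions.

Any weak-* limit points of $a_j$ and $a_j^2$ solve the transport equation with velocity $u$ and data $a_0$ and $a_0^2$. By uniqueness they equal $a$ and $a^2$. Thus $a_j\to a$ in $L^2_{\rm loc}$, and by boundedness in every $L^l_{\rm loc}$ with $l<\infty$. So $a_j(\Delta u_j-\nabla\Pi_j)$ also converges to the required limit.

Therefore $\Phi$ has a fixed point $f\in K$.

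### Step 3. The estimates

Estimates (2) and (3) follow from Proposition 2 and (19).

Since $f=G_f+\Gamma_ff$, (20) gives
$$
f=\sum_{j\ge0}\Gamma_f^{\,j}G_f\quad\text{in }Y.\tag{21}
$$
By (17) and (20), the series converges in $L^rL^{\tilde p}$ too. Using (18), we get
$$
\|f\|_{L^rL^{\tilde p}}\lesssim E(\infty)(1+M)M_{\tilde p}\lesssim\mathcal E_0M_{\tilde p}.
$$
Proposition 2 now gives $(u,\nabla\Pi)\in X^{\tilde p}$ and (4). If $\tilde p>d$, the first inequality in (8) gives (5), with a constant that Appendix B makes independent of $\tilde p$.

## 5. Uniqueness

Let $k=\tilde p>d$. Then $u_0\in L^k$, because
$$
\|\dot\Delta_ju_0^o\|_k\lesssim\min\big(2^{j(1-d/k)}M_p,\ 2^{-js}M_k\big).
$$
So every solution in the class of the theorem has $u\in\mathbb E_T$ and $\nabla\Pi\in L^r_TL^k$ for all finite $T$. We prove uniqueness in this larger class, assuming only that $\|a_0\|_\infty\le c_0$. Recall that $W^{1,k}(\Omega)$ is a Banach algebra of bounded continuous functions.

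**Lagrangian coordinates.** The field $u\in L^1(0,T;C^1_b)$ is divergence free and vanishes on $\partial\Omega$. Its flow $X(t,\cdot)$ therefore consists of measure-preserving bi-Lipschitz maps of $\Omega$ onto itself. By uniqueness for the transport equation, $a\circ X=a_0$.

Bi-Lipschitz maps preserve $W^{1,k}$, so $Du\circ X\in L^r(0,T;W^{1,k})$. Solve the linear equation $\partial_tDX=(Du\circ X)DX$ in the algebra $W^{1,k}$ with a unit adjoined. This shows that $DX-I\in C([0,T];W^{1,k})$. The same holds for $A-I$, where $A=(DX)^{-1}$.

Put $v=u\circ X$, $P=\Pi\circ X$ and $\nabla_A=A^{\mathsf T}\nabla$. The chain rule gives
$$
Dv=(Du\circ X)DX,\qquad\partial_tv=(\partial_tu+u\cdot\nabla u)\circ X .
$$
Since $u\in L^\infty_TL^k$ and $\nabla u\in L^r_TL^\infty$, we get $v\in\mathbb E_T$. Also $\nabla P\in L^r_TL^k$, and
$$
\partial_tv=(1+a_0)(\nabla_A\cdot\nabla_Av-\nabla_AP),\qquad\operatorname{tr}(A\,Dv)=0,\qquad\operatorname{div}(Av)=0.\tag{22}
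$$
The last identity holds because $\int Av\cdot\nabla\phi=\int u\cdot\nabla(\phi\circ X^{-1})=0$ for test functions $\phi$.

**The difference of two solutions.** Take two solutions with the same data, and put
$$
z=v_1-v_2,\qquad Q=P_1-P_2,\qquad B=A_1-A_2,\qquad N=\|(\partial_tz,\nabla^2z,\nabla Q)\|_{L^r_TL^k}.
$$
Below, $O(1)$ and $o(1)$ refer to $T\to0$ and may depend on $k$ and on the two solutions.

Since $z(0)=0$, we have $\|z\|_{L^r_TL^k}\le TN$. Hölder's inequality in time, interpolation and the second inequality in (8) give
$$
\|z\|_{L^r_TW^{2,k}}=O(1)N,\qquad\|z\|_{L^\infty_TL^k}+\|\nabla z\|_{L^r_TL^\infty}=o(1)N .
$$
From $DX_i=I+\int_0^tDv_i$ we get $\partial_tA_i=-A_i(Dv_i)A_i$ and $B=-A_1\big(\int_0^tDz\big)A_2$. Consequently
$$
\begin{aligned}
\|A_i-I\|_{L^\infty_TW^{1,k}}+\|\partial_tA_i\|_{L^r_TL^\infty}&=o(1),\\
\|B\|_{L^\infty_TW^{1,k}}+\|\partial_tB\|_{L^r_TL^\infty}&=o(1)N .
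\end{aligned}
$$

Subtract the two copies of (22), writing $\Delta_i=\nabla_{A_i}\cdot\nabla_{A_i}$. We obtain
$$
\partial_tz-\Delta z+\nabla Q=a_0(\Delta z-\nabla Q)+(1+a_0)F',\qquad\operatorname{div}z=\operatorname{div}R,
$$
where
$$
\begin{aligned}
F'&=(\Delta_1-\Delta)z+(\Delta_1-\Delta_2)v_2+(I-A_1)^{\mathsf T}\nabla Q-B^{\mathsf T}\nabla P_2,\\
R&=(I-A_1)z-Bv_2,\\
\operatorname{div}z&=\operatorname{tr}\big((I-A_1)Dz-B\,Dv_2\big).
\end{aligned}
$$
The field $R$ has zero trace. Every term contains either $B$, or a factor $A_1-I$ together with $z$ or $Q$. The preceding bounds and the algebra property therefore give
$$
\|(F',\partial_tR,\nabla\operatorname{div}z)\|_{L^r_TL^k}=o(1)N .
$$
For the terms $(\partial_tA_1)z$ and $(\partial_tB)v_2$ of $\partial_tR$, we used $L^r_TL^\infty\cdot L^\infty_TL^k\subset L^r_TL^k$.

Proposition 3 now gives $N\le(C\|a_0\|_\infty+o(1))N$, with $C=C(r,d)$. If $Cc_0\le1/2$, then $N=0$ for small $T$. The flows $X_i=y+\int_0^tv_i$ then coincide on $[0,T]$, and so do the two solutions.

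Suppose the maximal interval of agreement had a finite endpoint $T_*$. By continuity, the pairs $(a_i,u_i)$ would agree at $T_*$, and $\|a_i(T_*)\|_\infty\le c_0$. The argument could then be restarted at $T_*$, a contradiction. ∎

## Appendix A. The restriction norm

The norm used in [DZ] is $\inf\|Z\|_{\dot B^s_{k,r}(\mathbb R^d)}$, taken over all extensions $Z$ of $z$. It is at most $|z|_k$. The special role of $s=1/k$ is classical in interpolation with boundary conditions; see [G] and its references.

**If $sk\ne1$, the two norms are equivalent on $\mathcal D_k$.** They therefore define the same space $\mathcal B_k$.

To prove this, let $Z$ extend $z\in\mathcal D_k$. Fix $l$ and put $Z'=\sum_{j<l}\dot\Delta_jZ$. We have
$$
\Delta\big((Z')^o\big)=(\Delta Z')^o+2Z'|_{\partial\Omega}\otimes\delta'(x_d),
$$
and hence
$$
\|\dot\Delta_lz^o\|_k\lesssim\|Z-Z'\|_k+4^{-l}\|\Delta Z'\|_k+2^{-l/k}\|Z'\|_{L^k(\partial\Omega)} .
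$$
Bernstein's inequality gives $\|\dot\Delta_jZ\|_{L^k(\partial\Omega)}\lesssim2^{j/k}\|\dot\Delta_jZ\|_k$. If $s<1/k$, sum this over $j<l$. If $s>1/k$, use instead that $Z'=-\sum_{j\ge l}\dot\Delta_jZ$ on $\partial\Omega$. In both cases,
$$
2^{ls}\|\dot\Delta_lz^o\|_k\lesssim\sum_j2^{-\nu|j-l|}\,2^{js}\|\dot\Delta_jZ\|_k,\qquad\nu=\min(s,\,2-s,\,|s-1/k|).
$$
Young's inequality concludes. The constant is uniform as long as $sk$ stays away from $1$.

**If $sk=1$, the $X^k$ estimate is false for the restriction norm.** Take $\phi\in C_c^\infty(\mathbb R^d)$, not identically zero on $\partial\Omega$. Take a smooth function $\zeta$ equal to $0$ near $0$ and to $1$ outside $[-1,1]$. Put
$$
\psi_\delta=x_d\,\phi(x)\,\zeta(x_d/\delta),\qquad u_\delta=(\partial_d\psi_\delta,0,\dots,0,-\partial_1\psi_\delta).
$$
Let $u_*$ be the field obtained with $\zeta\equiv1$. The $j$-th derivatives of $u_\delta-u_*$ are $O(\delta^{-j})$ and are supported in a set of measure $O(\delta)$. So $u_\delta$ is bounded in $\dot B^s_{p,r}\cap\dot B^s_{k,r}(\mathbb R^d)$ as $\delta\to0$.

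On the other hand, $u_\delta^o\to u_*^o$ in $L^k$. The limit has a jump across $\partial\Omega$, so it is not in $\dot B^{1/k}_{k,r}$. By Fatou's lemma, $|u_\delta|_k\to\infty$.

The heat estimates of Section 2 show that any $u$ with zero trace satisfies $|u(0)|_k\lesssim\|(\partial_tu,\nabla^2u)\|_{L^rL^k}$. So solutions with data $cu_\delta$, for a fixed small $c>0$, cannot be bounded in $X^k$.

## Appendix B. The constant in (5)

Let $k=\tilde p\in(d,n]$ and $\kappa=\frac d2(\frac1k-\frac1n)=\frac1q-\frac1{2r}$. We use (8) only at the fixed exponent $n$, where $\gamma=1/(2r)$. Put
$$
\|z\|_*=\|t^\kappa\nabla z\|_{L^{2r}L^\infty}+\|t^{\kappa-1/(2r)}\nabla z\|_{L^rL^\infty}.
$$
These are the norms of $t^{1/q}\|\nabla z\|_\infty$ in $L^{2r}(dt/t)$ and $L^r(dt/t)$. Since $r\le q\le2r$, we have $\|\nabla z\|_{L^qL^\infty}\le\|z\|_*$. We bound $\|w\|_*$ and $\|v_f\|_*$.

**The free part.** Write $w=\sum_jw_j$, where $w_j=J\big(e^{t\Delta}\dot\Delta_j(Vu_0)^o|_\Omega\big)$. Bernstein's inequality, Lemma 1(a) and (8) give
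$$
4^j\|w_j\|_n+\|(\partial_tw_j,\nabla^2w_j)\|_n\lesssim e^{-ct4^j}4^{j(\kappa+1/r)}b_j,\qquad\|\nabla w_j\|_\infty\lesssim e^{-ct4^j}4^{j/q}b_j,
$$
with $\|b\|_{\ell^r}\lesssim M_k$. For $\frac1{2r}\le\sigma\le\frac2r$, Young's inequality bounds $\sum_j(t4^j)^\sigma e^{-ct4^j}b_j$ in $L^r(dt/t)\cap L^{2r}(dt/t)$ by $C\|b\|_{\ell^r}$. Hence
$$
\|w\|_*+\|t^\kappa\partial_tw\|_{L^rL^n}\lesssim M_k,\qquad\text{and so}\qquad[t^\kappa G_f]_n\lesssim(1+M)M_k .
$$

**The forced part.** The Gagliardo–Nirenberg inequality $\|z\|_n\lesssim\|z\|_k^{1-\kappa}\|\nabla^2z\|_k^\kappa$ holds uniformly for $d\le k\le n$. With Hardy's inequality in time and (13), it gives
$$
\|t^{\kappa-1}v_g\|_{L^r_TL^n}\lesssim\|v_g/t\|_{L^r_TL^k}^{1-\kappa}\|\nabla^2v_g\|_{L^r_TL^k}^\kappa\lesssim\|g\|_{L^r_TL^k}.\tag{23}
$$
Put $g'=t^\kappa g+\kappa t^{\kappa-1}v_g$. By the uniqueness contained in Proposition 3, $t^\kappa(v_g,\nabla P_g)=(v_{g'},\nabla P_{g'})$. Thus $t^\kappa\Gamma_fg=\Gamma_fg'$, and (20) and (23) yield
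$$
[t^\kappa\Gamma_fg]_n\le\tfrac14[t^\kappa g]_n+C[g]_k .
$$
Summing the series (21) and using (18), we get $\|t^\kappa f\|_{L^rL^n}\lesssim\mathcal E_0M_k$. Then (13) and (23) give
$$
\|t^\kappa v_f\|_{\mathfrak X^n}+\|t^{\kappa-1}v_f\|_{L^rL^n}\lesssim\mathcal E_0M_k .
$$
Since $\alpha(n)=\infty$, the left side contains the first term of $\|v_f\|_*$. It controls the second term by (8) and Hölder's inequality. This proves (5) with $C=C(r,d)$.
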